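\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\se}{\setminus}
\newcommand{\G}{\Gamma}
\newcommand{\Rt}{\operatorname{Re}}
\newcommand{\I}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf Uniqueness in inverse scattering with phaseless far-field data
and a reference ball: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study inverse acoustic scattering at one frequency when only the modulus of the far-field
pattern is measured. Xu, Zhang and Zhang (2018) showed that, once a known ball is added to the
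scatterer, the data from superpositions of two plane waves determine an obstacle with its boundary
condition, an index of refraction, or a locally rough surface. Their proof first shows that two
patterns with the same data agree up to a constant phase and possibly a complex conjugation, and
then treats the two cases separately. We give a shorter proof in which no phase function and no
case distinction appears. The data make the far-field pattern of one linear combination of the two
scattered fields purely imaginary, and a single linear lemma forces this combination to vanish.
We also show that the eigenvalue conditions on the ball can be dropped.
\end{abstract}

\section{Introduction}\label{sec1}

Radar, sonar and many imaging techniques infer an object from the waves that it scatters
\cite{CC14,CK}. Often the intensity of these waves is available but their phase is not. This paper
deals with such phaseless measurements in the far field, for bounded obstacles, inhomogeneous media
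and locally rough surfaces.

Under a single plane wave, the modulus of the far-field pattern does not change when the scatterer
is translated \cite{KR}. Zhang and Zhang \cite{ZZ} broke this invariance by superposing two plane
waves. Xu, Zhang and Zhang \cite{XZZ1} proved uniqueness from such data at a fixed frequency for
certain non-absorbing scatterers. In \cite{XZZ2} they removed the restrictions on the scatterer by
adding a reference ball, a device introduced in \cite{LLZ} and applied to phaseless uniqueness by
Zhang and Guo \cite{ZG}.

The proof in \cite{XZZ2} has three stages before the classical uniqueness theorem for phased data
can be applied. First, an analysis of the phases, imported from \cite{XZZ1}, gives
\begin{equation}\label{alt}
u_1^\infty=e^{i\alpha}u_2^\infty\qquad\text{or}\qquad u_1^\infty=e^{i\beta}\ov{u_2^\infty}
\end{equation}
with constants $\alpha,\beta$. Second, the conjugate case is excluded. Third, it is shown that
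$e^{i\alpha}=1$. The related arguments in \cite{ZG,Xu} also pass through an alternative of this
kind. They reach it by writing the fields in polar form where they do not vanish and solving an
equation between two cosines. The method of \cite{XZZ2} was extended to Maxwell's equations in
\cite{XZZ3}.

Our purpose is to prove the theorems of \cite{XZZ2} without \eqref{alt}. By reciprocity, the
interference term in the data says that
\[
\Rt\big[a_1u_1^\infty(\cdot,d)-a_2u_2^\infty(\cdot,d)\big]=0,
\]
where, for each incident direction $d$, the $a_j$ are two \emph{numbers}. This is a linear condition
on one radiating solution. Lemma \ref{key} shows that the ball makes the solution vanish and gives
$a_1=a_2$ at the same time. This one step replaces all three stages. No result of \cite{XZZ1,XZZ2}
is used. As in \cite{XZZ2}, the last step is the classical theorem for phased data.

Several ingredients are borrowed. The interference term is the usual starting point
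\cite{ZG,Xu}. The proof of Lemma \ref{key} rests on the observation, used in the second stage of
\cite{XZZ2}, that conjugating a far-field pattern reflects its sources in the origin. Separating a
wave from this twin image is the principle of off-axis holography \cite{LU}; see \cite{JLZ,NS} for
related ideas in phaseless scattering, and \cite{N} for the recovery of a radiating solution from
its imaginary part in the near field. What we believe to be new is to apply the reflection directly
to the linear combination above, which makes the analysis of the phases unnecessary.

Section \ref{sec2} describes the direct problems and states the classical facts that we use.
Section \ref{o} contains the main theorem, on obstacles, and its complete proof. Sections \ref{m}
and \ref{lrs} apply the same proof to media and to rough surfaces, and Section \ref{con} concludes.

\section{The direct scattering problems}\label{sec2}

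The wave number $k>0$ is fixed. A \emph{solution} means a solution of $\Delta w+k^2w=0$; solutions
are real-analytic. A solution is \emph{entire} if it is defined on $\R^3$, and \emph{radiating} if
$\pa_rw-ikw=o(1/r)$ uniformly as $r=|x|\to\infty$. We write
\[
u^i(x,d)=e^{ikx\cdot d}\quad(d\in\Sp^2),\qquad
\Phi(x,y)=\frac{e^{ik|x-y|}}{4\pi|x-y|},\qquad B_R=\{x:|x|<R\}.
\]

An \emph{obstacle} is a bounded open set $D$ with $C^2$ boundary and connected exterior, together
with a boundary condition $\mathscr Bu=0$. The condition is $u=0$ on $\G_D$ and $\pa_\nu u+\eta u=0$
on $\G_I$, where $\G_D,\G_I$ form a Lipschitz dissection of $\pa D$, $\nu$ is the outward normal,
and $\eta$ is continuous with $\I\eta\ge0$. Either part may be empty, so sound-soft, impedance and
partially coated obstacles are included. The total field $u=u^i+u^s$ is a solution in
$\R^3\se\ov D$ such that $\mathscr Bu=0$ and $u^s$ is radiating.

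A \emph{medium} is an index $n\in L^\infty(\R^3)$ with $\Rt n>0$, $\I n\ge0$ and $n-1$ compactly
supported. The total field $u=u^i+u^s$ satisfies $\Delta u+k^2nu=0$ in $\R^3$, and $u^s$ is
radiating. Both problems are well posed \cite{CC14,CK,Kirsch}.

A radiating solution satisfies $w(x)=|x|^{-1}e^{ik|x|}\{w^\infty(\hat x)+O(1/|x|)\}$, where
$\hat x=x/|x|$. Its far-field pattern $w^\infty$ is real-analytic on $\Sp^2$. If $w$ is defined
outside a bounded set with $C^2$ boundary $S$ and is $C^1$ up to $S$, then
\begin{equation}\label{ff}
w^\infty(\hat x)=\frac1{4\pi}\int_S\Big\{w(y)\frac{\pa e^{-ik\hat x\cdot y}}{\pa\nu(y)}
-\frac{\pa w}{\pa\nu}(y)\,e^{-ik\hat x\cdot y}\Big\}ds(y).
\end{equation}
\emph{Rellich's lemma} states that a radiating solution in a connected exterior domain vanishes if
$w^\infty=0$. In particular, by \eqref{ff} and Green's formula, an entire radiating solution
vanishes. These facts are in \cite[Chapter 2]{CK}.

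Let $u^\infty(\hat x,d)$ be the far-field pattern of $u^s(\cdot,d)$. For obstacles and media it
satisfies the reciprocity relation \cite[Chapters 3 and 8]{CK}
\begin{equation}\label{rec}
u^\infty(\hat x,d)=u^\infty(-d,-\hat x),
\end{equation}
so it is real-analytic in $d$ as well. The incident field $u^i(\cdot,d)+u^i(\cdot,d_0)$ produces the
pattern
\[
u^\infty(\hat x;d,d_0)=u^\infty(\hat x,d)+u^\infty(\hat x,d_0).
\]
The classical uniqueness theorem for data \emph{with} phase is the following.

\begin{theorem}\label{phased}
Suppose that $u_1^\infty(\hat x,d)=u_2^\infty(\hat x,d)$ for all $\hat x,d\in\Sp^2$.

{\rm(i)} If the patterns belong to two obstacles, then the obstacles and their boundary conditions
coincide {\rm(\cite[Theorem 5.6]{CK}}; see also {\rm\cite[Theorem 8.11]{CC14}} for partially coated
obstacles{\rm)}.

{\rm(ii)} If they belong to two media, then the indices coincide {\rm\cite[Theorem 6.26]{Kirsch}}.
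\end{theorem}

A \emph{locally rough surface} is the graph $\G$ of a compactly supported function
$h\in C^2(\R^2)$. Let $D_+$ be the domain above $\G$, and let $B$ be a sound-soft ball with
$\ov B\subset D_+$. Write $x'=(x_1,x_2,-x_3)$ and $\Sp^2_\pm=\{x\in\Sp^2:\pm x_3>0\}$. Put
$\sigma=-1$ if $\G$ is sound-soft ($u=0$ on $\G$) and $\sigma=1$ if it is sound-hard
($\pa_\nu u=0$ on $\G$). For $d\in\Sp^2_-$ the total field is
\[
u=u^0+u^s,\qquad u^0(x,d)=e^{ikx\cdot d}+\sigma e^{ikx\cdot d'}.
\]
It is a solution in $D_+\se\ov B$ that satisfies the boundary conditions, and $u^s$ is radiating in
the upper half-space, with pattern $u^\infty(\hat x,d)$, $\hat x\in\Sp^2_+$. This problem is well
posed, also when a compactly supported source is added to the equation: truncation at a large
hemisphere gives a Fredholm problem of index zero, and Rellich's lemma gives uniqueness
(cf.\ \cite{W}).

\section{Uniqueness for inverse obstacle scattering}\label{o}

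Let $B$ be a given sound-soft ball. For $j=1,2$, let $u_j$, $u_j^s$ and $u_j^\infty$ be the total
field, the scattered field and the far-field pattern for the obstacle $D_j\cup B$, where $D_j$
carries the boundary condition $\mathscr B_j$. The main theorem is \cite[Theorem 3.1]{XZZ2}.

\begin{theorem}\label{ot}
Let $\ov{D_1\cup D_2}\subset B_R$ and $\ov B\cap\ov{B_R}=\emptyset$, and let $k^2$ not be a Dirichlet
eigenvalue of $-\Delta$ in $B$. Fix $d_0\in\Sp^2$. If
\begin{align}
|u_1^\infty(\hat x,d)|&=|u_2^\infty(\hat x,d)|,\label{d1}\\
|u_1^\infty(\hat x;d,d_0)|&=|u_2^\infty(\hat x;d,d_0)|\label{d2}
\end{align}
for all $\hat x,d\in\Sp^2$, then $D_1=D_2$ and $\mathscr B_1=\mathscr B_2$.
\end{theorem}

We need one lemma. The set $K$ in it is simply $\ov{B_R}$, except in Section \ref{lrs}.

\begin{lemma}\label{key}
Let $k^2$ not be a Dirichlet eigenvalue of $-\Delta$ in $B$. Let $K$ be a finite union of disjoint
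closed balls with $0\in K=-K$ and $K\cap\ov B=\emptyset$. Let $v$ be an entire solution, and let $w$
be a radiating solution in $\R^3\se(K\cup\ov B)$ that is $C^1$ up to the boundary. If
\[
v+w=0\ \text{ on }\pa B\qquad\text{and}\qquad\Rt w^\infty=0\ \text{ on }\Sp^2,
\]
then $v=0$ and $w=0$.
\end{lemma}

\begin{proof}
Since $\ov B$ is convex and misses the origin, the sets $K$, $\ov B$ and $-\ov B$ are disjoint.
The function
\[
w^*(x):=\int_{\pa K\cup\pa B}\Big\{\ov{w(y)}\,\frac{\pa\Phi(x,-y)}{\pa\nu(y)}
-\ov{\frac{\pa w}{\pa\nu}(y)}\,\Phi(x,-y)\Big\}ds(y)
\]
is a radiating solution in the connected set $\R^3\se(K\cup-\ov B)$, which contains $\ov B$.
The far-field pattern of $\Phi(\cdot,-y)$ is $e^{ik\hat x\cdot y}/4\pi$. So, by \eqref{ff}, that of
$w^*$ is $\ov{w^\infty}=-w^\infty$. By Rellich's lemma, $w^*=-w$ outside $K\cup\ov B\cup-\ov B$.

Thus $U:=v-w^*$ continues $v+w$ into $B$ as a solution. Since $U=0$ on $\pa B$, we get $U=0$ in $B$,
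and hence $U\equiv0$ by analyticity. Then the entire solution $v=w^*$ is radiating. Therefore
$v=w^*=0$, and so $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ot}]
Since $2\Rt(\ov pq)=|p+q|^2-|p|^2-|q|^2$, equations \eqref{d1} and \eqref{d2} show that
$\Rt[\ov{u_j^\infty(\hat x,d_0)}\,u_j^\infty(\hat x,d)]$ is the same for $j=1,2$. Replace
$(\hat x,d)$ by $(-d,-\hat x)$ and apply \eqref{rec} to the second factor. This gives
\begin{equation}\label{lin}
\Rt\big[a_1(d)u_1^\infty(\hat x,d)-a_2(d)u_2^\infty(\hat x,d)\big]=0,
\qquad a_j(d):=\ov{u_j^\infty(-d,d_0)}.
\end{equation}
Fix $d$ and put
\[
v=\big(a_1(d)-a_2(d)\big)u^i(\cdot,d),\qquad w=a_1(d)u_1^s(\cdot,d)-a_2(d)u_2^s(\cdot,d).
\]
Then $v+w$ is a linear combination of total fields, so it vanishes on $\pa B$ (and is smooth up to
$\pa B$, by elliptic regularity). Also $\Rt w^\infty=0$ by \eqref{lin}. Lemma \ref{key}, with
$K=\ov{B_R}$, gives $v=0$ and $w=0$. Hence $a_1(d)=a_2(d)$ and
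\[
a_1(d)\big[u_1^\infty(\cdot,d)-u_2^\infty(\cdot,d)\big]=0.
\]
If $a_1\equiv0$, the lemma with $v=u^i(\cdot,d_0)$ and $w=u_1^s(\cdot,d_0)$ would give
$u^i(\cdot,d_0)=0$, which is false. So the real-analytic function $a_1$ is nonzero on a dense set,
and $u_1^\infty=u_2^\infty$ by continuity in $d$. Theorem \ref{phased}(i), applied to $D_1\cup B$
and $D_2\cup B$, finishes the proof.
\end{proof}

\begin{remark}\label{r1}
The eigenvalue condition can be dropped from Theorem \ref{ot}. Let $B$ have center $z$ and radius
$\rho$, and expand the function $U$ of Lemma \ref{key} near $\ov B$ as
\begin{equation}\label{exp}
U(x)=\sum_{\ell,m}\alpha_{\ell m}\,j_\ell(k|x-z|)\,Y_\ell^m\Big(\frac{x-z}{|x-z|}\Big).
\end{equation}
On any fixed interval $(0,T]$ we have $j_\ell>0$ for all large $\ell$ \cite[Section 2.4]{CK}. So
$U|_{\pa B}=0$ makes the sum finite. Then $U$ extends to an entire solution that tends to zero at
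infinity, and $v=U+w^*$ tends to zero too. In both uses of the lemma $v$ is a multiple of a plane
wave, so $v=0$. Now $U=-w^*$ is entire and radiating, whence $w^*=0$ and $w=0$.
\end{remark}

\begin{remark}\label{r2}
In two dimensions the factor $1/4\pi$ in \eqref{ff} becomes $\gamma=e^{i\pi/4}/\sqrt{8\pi k}$.
Multiply the integral defining $w^*$ by $\ov\gamma/\gamma$; the proof is then the same.
\end{remark}

\section{Uniqueness for inverse medium scattering}\label{m}

Now let the ball $B$ have a constant index $n_0>0$, $n_0\ne1$. Let $u_j^\infty$ be the pattern of the
medium whose index is $n_0$ in $B$ and $n_j$ elsewhere. One calls $k^2$ an interior transmission
eigenvalue in $B$ if there is a nonzero pair $(W,U)$ with
\begin{equation}\label{itp}
\Delta W+k^2n_0W=0,\quad\Delta U+k^2U=0\quad\text{in }B,\qquad
W=U,\quad\pa_\nu W=\pa_\nu U\quad\text{on }\pa B.
\end{equation}
The next statement is \cite[Theorem 4.1]{XZZ2}.

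\begin{theorem}\label{mt}
Let $n_1-1$ and $n_2-1$ be supported in $B_R$, let $\ov B\cap\ov{B_R}=\emptyset$, and let $k^2$ not
be an interior transmission eigenvalue in $B$. Fix $d_0\in\Sp^2$. If \eqref{d1} and \eqref{d2} hold
for all $\hat x,d\in\Sp^2$, then $n_1=n_2$.
\end{theorem}

\begin{proof}
In Lemma \ref{key}, the eigenvalue condition and the condition on $\pa B$ served only to give $U=0$
in $B$. Both times that the lemma is used in the proof of Theorem \ref{ot}, $v+w$ is a linear
combination of total fields. These are now $C^1$ across $\pa B$. If $W$ is the same combination
inside $B$, then $(W,U)$ solves \eqref{itp}, and again $U=0$ in $B$. So that proof gives
$u_1^\infty=u_2^\infty$, and Theorem \ref{phased}(ii) applies.
\end{proof}

\begin{remark}\label{r3}
This eigenvalue condition can be dropped too. Put $\kappa=k\sqrt{n_0}$, and expand $W$ as in
\eqref{exp}, with $\kappa$ in place of $k$ and coefficients $\beta_{\ell m}$. By \eqref{itp} and
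Green's formula,
\[
\alpha_{\ell m}j_\ell(k\rho)=\beta_{\ell m}j_\ell(\kappa\rho),\qquad
\alpha_{\ell m}\beta_{\ell m}(k^2-\kappa^2)\int_0^\rho j_\ell(kr)j_\ell(\kappa r)\,r^2dr=0.
\]
For large $\ell$ both Bessel factors are positive on $(0,\rho]$, so $\alpha_{\ell m}=0$. The sum
\eqref{exp} is again finite, and we conclude as in Remark \ref{r1}.

In two dimensions the proof still gives $u_1^\infty=u_2^\infty$. Hence $n_1=n_2$ in any class where
phased data determine the index, such as the class in \cite[Remark 4.2]{XZZ2}.
\end{remark}

\section{Uniqueness for inverse scattering by locally rough surfaces}\label{lrs}

Let $\G_j$ be the graph of $h_j$, and suppose that its part over the support of $h_j$ lies in $B_R$,
$j=1,2$. Let $B$ be a sound-soft ball whose closure lies above both surfaces, and let $u_j^\infty$ be
the pattern for $\{\G_j,B\}$. The following statement combines the two rough surface theorems in
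\cite[Section 5]{XZZ2}.

\begin{theorem}\label{lt}
Let $\G_1,\G_2$ be both sound-soft or both sound-hard. Suppose that $\ov B$ meets neither $\ov{B_R}$
nor the $x_3$-axis, and that $k^2$ is not a Dirichlet eigenvalue of $-\Delta$ in $B$. Fix
$d_0\in\Sp^2_-$. If \eqref{d1} and \eqref{d2} hold for all $\hat x\in\Sp^2_+$ and $d\in\Sp^2_-$, then
$\G_1=\G_2$.
\end{theorem}

\subsection{Some lemmas}

We need the analogues of \eqref{rec} and Theorem \ref{phased} for this geometry. They concern data
with phase, and we prove them by the standard arguments. Reciprocity for sound-soft surfaces also
appears in \cite{XZZ2}. The point-source argument goes back to Isakov, to Kirsch and Kress, and to
Potthast; see \cite[Section 5.1]{CK}.

Outside $B_R$ the surface is flat, so $\ov B$ lies in $\{x_3>0\}$. Let $B'$ be the mirror image of
$B$ under $x\mapsto x'$. On the flat part $u^s$ satisfies the homogeneous boundary condition. By the
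reflection principle, the rule $u^s(x')=\sigma u^s(x)$ therefore extends it to a radiating solution
outside $\ov{B_R}\cup\ov B\cup\ov{B'}$. In particular, Rellich's lemma holds for patterns given on
$\Sp^2_+$.

For $z\in D_+\se\ov B$, let $G(\cdot,z)$ be the radiating function with $(\Delta+k^2)G=-\delta_z$
that satisfies the boundary conditions on $\G$ and $\pa B$. Near infinity we extend it in the same
way.

\begin{lemma}\label{reci}
For $\hat x\in\Sp^2_+$, $d\in\Sp^2_-$ and $z\in D_+\se\ov B$,
\[
u^\infty(\hat x,d)=u^\infty(-d,-\hat x),\qquad 4\pi G^\infty(\hat x,z)=u(z,-\hat x).
\]
\end{lemma}

\begin{proof}
For large $r$ put $[f,g]=\int_{|y|=r,\,y_3>0}(f\pa_\nu g-g\pa_\nu f)\,ds$. All functions below satisfy
$f(y')=\sigma f(y)$, so the bracket is half the integral over the whole sphere. It therefore vanishes
if $f$ and $g$ are both entire or both radiating. By \eqref{ff},
$[f,u^0(\cdot,-\hat x)]=4\pi f^\infty(\hat x)$ for radiating $f$. Now apply Green's formula in the
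part of $D_+\se\ov B$ where $|y|<r$. The terms on $\G$ and $\pa B$ vanish, and we obtain
\begin{align*}
0&=[u(\cdot,d),u(\cdot,-\hat x)]=4\pi u^\infty(\hat x,d)-4\pi u^\infty(-d,-\hat x),\\
u(z,-\hat x)&=[G(\cdot,z),u(\cdot,-\hat x)]=4\pi G^\infty(\hat x,z).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{rphased}
If $u_1^\infty=u_2^\infty$ on $\Sp^2_+\times\Sp^2_-$, then $\G_1=\G_2$.
\end{lemma}

\begin{proof}
The set $\Omega=\{x_3>\max(h_1,h_2)\}\se\ov B$ is connected. By Rellich's lemma,
$u_1(z,d)=u_2(z,d)$ for $z\in\Omega$ and $d\in\Sp^2_-$. By Lemma \ref{reci} and Rellich's lemma again,
$G_1(\cdot,z)=G_2(\cdot,z)$ in $\Omega\se\{z\}$.

Suppose that, say, $h_1>h_2$ at some point. Let $x^*$ be the corresponding point of $\G_1$, let $\nu$
be the upward normal there, and put $z_t=x^*+t\nu$. For small $t>0$ we have $z_t\in\Omega$, so
$G_2(\cdot,z_t)$ satisfies the boundary condition of $\G_1$ at $x^*$. Take a smooth cutoff $\chi$,
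compactly supported above $\G_2$ and outside $\ov B$, with $\chi=1$ near $x^*$. Then
$G_2(\cdot,z_t)-\chi\Phi(\cdot,z_t)$ solves the problem for $\{\G_2,B\}$ with a smooth source that
stays bounded as $t\to0$. By well-posedness and interior regularity, it stays bounded in $C^1$ near
$x^*$. But $|\Phi(x^*,z_t)|$ and $|\pa_\nu\Phi(x^*,z_t)|$ both tend to infinity. This contradicts
the boundary condition at $x^*$.
\end{proof}

\subsection{Proof of Theorem \ref{lt}}

Put $K=\ov{B_R}\cup\ov{B'}\cup(-\ov{B'})$. These three balls are disjoint, and $0\in K=-K$. The ball
$\ov B$ misses the first two. It misses the third as well: if $x$ and $-x'$ both lay in $\ov B$, then
so would their midpoint $(0,0,x_3)$. So $K$ is admissible in Lemma \ref{key}.

Repeat the proof of Theorem \ref{ot} with this $K$, with $d\in\Sp^2_-$, with the nonzero entire
solution $u^0$ in place of $u^i$, and with Lemma \ref{reci} in place of \eqref{rec}. The extended
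fields satisfy $w^\infty(\hat x')=\sigma w^\infty(\hat x)$, so $\Rt w^\infty=0$ on $\Sp^2_+$ implies
$\Rt w^\infty=0$ on $\Sp^2$. Since $\Sp^2_-$ is connected, $a_1$ is again nonzero on a dense subset
of it. We obtain $u_1^\infty=u_2^\infty$ on $\Sp^2_+\times\Sp^2_-$, and Lemma \ref{rphased} gives
$\G_1=\G_2$.\qed

\begin{remark}\label{r4}
Remark \ref{r1} applies here too, because $u^0(\cdot,d)$ does not tend to zero along the $x_3$-axis.
With the change in Remark \ref{r2}, the proof also works in two dimensions.
\end{remark}

\section{Conclusion}\label{con}

The uniqueness theorems of \cite{XZZ2} reduce to their phased counterparts through the linear
identity \eqref{lin} and Lemma \ref{key}. No phase has to be analyzed and no conjugate case has to be
excluded. The same argument serves for obstacles, media and locally rough surfaces, and a short
addition removes the eigenvalue conditions. The argument does need the ball, placed away from its
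reflection in the origin, and it says nothing about uniqueness without a reference object.

\end{document}
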